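\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{bq}[thm]{Main Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}{Example}

\newcommand{\xhdr}[1]{\paragraph{#1.}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\coll}{\mathcal{X}}
\newcommand{\Neg}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\set}{\operatorname{set}}

\begin{document}

\title{Language Generation and the Exact Price of Validity:\\ A Classification of Breadth and a Characterization of Identification From Partial Enumeration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In language generation in the limit, an algorithm sees strings of an unknown language from a countable collection and must eventually produce only new, valid strings. How broadly can such an algorithm generate? So far this question has been answered one measure of breadth at a time. For example, positive lower density can always be guaranteed, while positive lower Banach density cannot.

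We classify the notions of breadth themselves. Consider any Borel, monotone requirement on the set of missed strings that is unaffected by finite changes, and allow the algorithm finitely many outputs per step. We prove that the requirement is compatible with validity on every countable collection \emph{if and only if it tolerates every sufficiently sparse set of misses}. The boundary is the same for partial enumeration, full enumeration and independent samples, and randomization does not move it. With one output per step, we determine the optimal constant for every lower density defined by unimodal weights. It is $(1-\theta)/2$, where $\theta$ is the weight that can remain on a window of bounded length arbitrarily far from the origin. For an arbitrary sequence of tests, we show that a proportional coverage guarantee is achievable on every countable collection exactly when it is achievable for each known language.

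Finally, we show that the $T_D$ characterization of identification from partial enumeration stated by Kleinberg and Wei is false, already for regular languages. We prove the correct topological characterization, in terms of scattered continuity.
\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

A language model should produce only valid text, and it should produce a wide range of it. Failures of these two goals are known as hallucination and mode collapse. Whether both can be avoided is first of all a question about the information contained in positive examples, and it can be posed without reference to any architecture.

The setting goes back to Gold \cite{gold} and Angluin \cite{angluin80}. We are given a countable collection $\coll=\{L_1,L_2,\dots\}$ of infinite languages, and an adversary lists the strings of an unknown target $K\in\coll$. Gold showed that eventually \emph{identifying} $K$ is often impossible, and Angluin determined when it is possible. Kleinberg and Mullainathan \cite{km} showed that eventually \emph{generating} unseen strings of $K$ is possible for every countable collection. Their algorithm may confine itself to a very thin part of $K$, and they asked whether validity forces such a loss of breadth.

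\xhdr{Validity versus breadth}
The answer has turned out to depend on how breadth is measured. Covering all of $K$, or all but finitely much of it, is impossible in general \cite{cp,kmv,kmv2}. Kleinberg and Wei proved that positive lower density in $K$ is always achievable \cite{kw-density}, and then that the optimal constant is $1/2$ \cite{kw-partial}. The latter paper also introduced \emph{partial enumeration}, in which the adversary lists only an infinite subset $C\subseteq K$. If $C$ has lower density $\alpha$ in $K$, then the output can be given lower density $\alpha/2$. Cai, Li, Shen, Wang and Zhang \cite{cai} simplified the proof of the constant $1/2$, and treated randomized algorithms and multiple orderings.

Lower Banach density, which inspects all long intervals, behaves differently. Some collections force it to be zero \cite{kw-banach}, and its optimal value on a given collection was recently determined in \cite{kw-local}. Each of these results concerns a particular measure, or a particular family of window measures. This leaves open the question that lies behind all of them.

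\begin{bq}\label{q:main}
Which notions of breadth can be guaranteed, together with validity, on every countable collection of languages?
\end{bq}

\subsection{The Present Work: A Classification of Breadth}

We identify the ordered set of all strings with $\N=\{1,2,\dots\}$, and call its infinite subsets \emph{languages}. An \emph{enumeration} for the target $K$ is a sequence $x_1,x_2,\dots$ of distinct strings of $K$. We write $C$ for its range and $S_t=\{x_1,\dots,x_t\}$. The enumeration is \emph{full} if $C=K$.

A string is \emph{fresh} if it has been neither enumerated nor output so far. After seeing $x_t$, a \emph{generator} outputs a set of fresh strings, called a \emph{batch}. Let $O$ be the union of all batches. The generator is \emph{valid} on the enumeration if $O\setminus K$ is finite. With finite batches, this says that all outputs lie in $K$ from some step on. The \emph{missed set} is $C\setminus O$. A generator has \emph{speed one} if each batch has at most one string, which is the model of \cite{km}. For a randomized generator, the enumeration is fixed before the random choices are made. As in the work above, there are no computational restrictions.

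A speed-one generator loses strings for two reasons. It has to be cautious, because it does not know $K$. It is also in a race with the adversary, who can take about half of the strings even when $K$ is known. Only the first loss is caused by uncertainty about the language, and allowing finite batches of any size lets us isolate it.

\begin{defn}\label{def:notion}
A \emph{notion of breadth} $\Neg$ assigns to each language $K$ a nonempty family $\Neg_K$ of subsets of $K$, the \emph{tolerated} sets, such that
\begin{enumerate}[label=(\roman*),nosep]
\item if $R\in\Neg_K$, $R'\subseteq K$ and $R'\setminus R$ is finite, then $R'\in\Neg_K$;
\item $\Neg_K$ is a Borel subset of $\{0,1\}^K$.
\end{enumerate}
A generator is \emph{broad} on an enumeration for $K$ if $C\setminus O\in\Neg_K$.
\end{defn}

Condition (i) says that missing less is never worse, and that finitely many misses do not matter in the limit. Condition (ii) holds for anything defined by counting, taking limits, and quantifying over countably many tests. We do not assume that $\Neg_K$ is closed under unions, or that the families for different $K$ are related. For instance, any lower bound on the upper, lower, logarithmic or Banach density of $K\setminus R$, in any ordering or any embedding of the strings in $\mathbb Z^d$, defines a notion of breadth.

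For $h:\N\to\N$, a set $R=\{r_1<r_2<\cdots\}$ is \emph{$h$-sparse} if $r_j>h(j)$ for all $j$. This limits the number of elements below each point, but it allows them to come in clusters. Our main theorem answers Question~\ref{q:main}.

\begin{thm}\label{thm:main}
For every notion of breadth $\Neg$, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item Every countable collection has a deterministic generator with finite batches that is valid and broad on every enumeration, full or partial.
\item Every countable collection has a randomized generator, with finite or infinite batches, that on every full enumeration is valid almost surely and broad with positive probability.
\item For every language $K$ there is an $h$ such that $\Neg_K$ contains all $h$-sparse subsets of $K$.
\item For every language $K$ there are positive weights $w(x)\to0$ such that $\Neg_K$ contains every $R\subseteq K$ with $\sum_{x\in R}w(x)<\infty$.
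\end{enumerate}
\end{thm}

Thus the price of validity is a sparse set. We may prescribe any weights that tend to zero, however slowly, and miss only finite total weight. Every guarantee available for all collections is a consequence of one of these. The same holds when the data are independent samples (Corollary~\ref{cor:iid}).

Whether a notion is achievable can now be read off from its definition. Under full enumeration the missed set can be made to have density zero, or a convergent sum of reciprocals, or only $O(\log^* n)$ elements among the first $n$ strings of $K$. On the other hand, a sparse set can be infinite and can contain arbitrarily long intervals of $K$. So none of the following can be guaranteed at any speed: finitely many misses, positive lower Banach density, or a bound on the length of arithmetic progressions of missed ranks. Moreover, achievable notions never conflict. Any countable family of them is achievable simultaneously, since a single function eventually dominates countably many given functions $h$.

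\subsection{One String per Step}

At speed one, condition (c) is still necessary, but the race must also be paid for. We determine the total cost for two general classes of measures.

A probability measure $\mu$ on $\N$ is \emph{unimodal} if the sequence $\mu(1),\mu(2),\dots$ is first nondecreasing and then nonincreasing. For $K=\{\kappa_1<\kappa_2<\cdots\}$, we call $n$ the \emph{rank} of $\kappa_n$ and put $\mu_K(A)=\sum_{\kappa_n\in A}\mu(n)$.

\begin{defn}
A \emph{density scheme} $\M$ is a sequence $\M_1\supseteq\M_2\supseteq\cdots$ of nonempty sets of unimodal measures such that $\delta_r:=\sup_{\mu\in\M_r}\max_n\mu(n)$ tends to $0$. Its \emph{lower density} and its \emph{concentration} are
\[
d_\M(A,K)=\lim_{r\to\infty}\inf_{\mu\in\M_r}\mu_K(A),\qquad
\theta=\lim_{r\to\infty}\theta_r,\quad\text{where }\
\theta_r=\sup_m\,\limsup_{n\to\infty}\sup_{\mu\in\M_r}\mu\bigl([n,n+m)\bigr).
\]
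\end{defn}

\begin{thm}\label{thm:density}
Let $\M$ be a density scheme with concentration $\theta$.
\begin{enumerate}
\item Every countable collection has a deterministic speed-one generator that, on every enumeration, is valid and satisfies $d_\M(O,K)\ge\bigl(d_\M(C,K)-\theta\bigr)/2$.
\item For the collection of infinite unary regular languages (the infinite, ultimately periodic subsets of $\N$), every valid deterministic speed-one generator has $d_\M(O,\N)\le(1-\theta)/2$ on some full enumeration of $\N$.
\end{enumerate}
Hence the optimal guarantee under full enumeration is exactly $(1-\theta)/2$.
\end{thm}

Lower asymptotic density has $\theta=0$, which gives the $\alpha/2$ theorem of \cite{kw-partial}. Lower Banach density has $\theta=1$, which gives the impossibility theorem of \cite{kw-banach}. Every value of $\theta$ in between occurs (Example~\ref{ex:mixed}). For densities defined by a family of windows, we obtain an exact dichotomy between the values $1/2$ and $0$ (Corollary~\ref{cor:windows}).

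The second class requires no geometry. A \emph{test sequence} is any sequence of probability measures $\mu_1,\mu_2,\dots$ on the strings with $\mu_j(x)\to0$ for each $x$. Here the race is the only cost.

\begin{thm}\label{thm:transfer}
For every test sequence and every $c\in(0,1]$, the following are equivalent, where $o(1)$ refers to $j\to\infty$.
\begin{enumerate}[label=(\alph*)]
\item For each language $L$, some deterministic speed-one generator that knows $L$ satisfies $\mu_j(O\cap L)\ge c\,\mu_j(L)-o(1)$ on every full enumeration of $L$.
\item Every countable collection has a deterministic speed-one generator that, on every enumeration, is valid and satisfies $\mu_j(O\cap K)\ge c\,\mu_j(C)-o(1)$.
\end{enumerate}
\end{thm}

\subsection{Identification from Partial Enumeration, and Topology}

The strongest form of breadth asks for a single hypothesis that is valid and omits none of the data. Following \cite{kw-partial}, a learner that outputs sets $M_t$ \emph{identifies $\coll$ from partial enumeration} if, for every $K\in\coll$ and every enumeration for $K$, we have $C\subseteq M_t\subseteq K$ for all large $t$.

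Theorem~1.10 of \cite{kw-partial} states that this is possible exactly when a certain space attached to each set $C$ is $T_D$. We show that the condition is not sufficient (Proposition~\ref{prop:counter}). The correct condition examines families of sets $C$. Give the set $[K]^\infty$ of infinite subsets of $K$ the topology whose basic open sets are $U_F=\{D: F\subseteq D\}$, for finite $F$. Let
\[
\Phi(D)=\{i: D\subseteq L_i\}\in\{0,1\}^\N
\]
record the languages consistent with $D$, where $\{0,1\}^\N$ has the product topology. A map is \emph{scatteredly continuous} if its restriction to each nonempty set has a point of continuity \cite{bb}.

\begin{thm}\label{thm:ident}
A countable collection $\coll$ is identifiable from partial enumeration if and only if $\Phi$ is scatteredly continuous on $[K]^\infty$ for every $K\in\coll$. In that case, every hypothesis $M_t$ can be taken to be a finite intersection of languages in $\coll$.
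\end{thm}

\xhdr{Techniques and their sources}
All our generators use one static partition of the strings into finite cells. Letting the position of a string decide how many languages are consulted is in the spirit of memoryless generation \cite{kmsv}. Pairing strings within the layers of a chain of languages, and exposing those layers one at a time, are used for Banach density in \cite{kw-local}; see also \cite{kw-banach}. We combine the exposure of layers with the locking sequences of Blum and Blum \cite{blum}.

To handle an arbitrary notion, we extract the hard collection from a winning strategy in an infinite game. The game is a variant of those behind the structure theory of dominating sets of reals \cite{bhs}. The equivalence of conditions (c) and (d) is familiar from the theory of rapid filters \cite{vojtas}, and such conditions appear in summability theory in the work of Lorentz \cite{lorentz}. For full enumeration, the connection between Angluin's condition and the $T_D$ axiom goes back to de Brecht and Yamamoto \cite{dby}. The only external theorem we use, beyond elementary probability, is Borel determinacy \cite{martin}.

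\section{Generation that misses only a sparse set}\label{sec:cells}

We first describe the two ingredients common to all our generators. A finite collection is listed with repetitions.

\xhdr{The fallback string}
The following rule is the basic generator of \cite{kw-partial}. At step $t$, list in order those of $L_1,\dots,L_t$ that contain $S_t$. Take the longest initial part of this list whose intersection is infinite, with the empty intersection read as $\N$. The \emph{fallback string} is the least fresh string in that intersection. It exists as long as all earlier batches were finite.

\xhdr{Blocks and cells}
Fix integers $1=n_0<n_1<\cdots$. \emph{Block $k$} is the interval $[n_k,n_{k+1})$. Two strings of block $k$ lie in the same \emph{cell} if they belong to exactly the same languages among $L_1,\dots,L_k$. Block $k$ has at most $2^k$ cells, so blocks $0,\dots,k$ together have fewer than $2^{k+1}$. A cell is \emph{opened} when one of its strings is first enumerated.

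\begin{lem}\label{lem:valid}
Suppose that all batches are finite, and that every output is either the fallback string or a string of an opened cell. Then the generator is valid on every enumeration.
\end{lem}

\begin{proof}
Let $K=L_z$. An opened cell in a block $k\ge z$ meets $K$, so it is contained in $K$. The earlier blocks contain finitely many strings.

For large $t$, each of $L_1,\dots,L_z$ that contains $S_t$ contains $C$. These languages then have infinite intersection. So the initial part used by the fallback rule includes $K$, and the fallback string lies in $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, (c)$\Rightarrow$(a)]
Let $h_i$ witness (c) for $L_i$, and put $H(j)=\max_{i,l\le j}h_i(l)$. Choose the blocks so that $n_k>H(2^{k+1})$ for $k\ge1$. On seeing $x_t$, output all fresh strings in its cell, or the fallback string if there are none. This generator is valid by Lemma~\ref{lem:valid}.

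In each cell, only the first string enumerated can be missed. Write the missed set as $R=\{r_1<r_2<\cdots\}$. If $j\ge2$, then $r_j$ lies in a block $k\ge1$ and $j<2^{k+1}$. Hence $r_j\ge n_k>H(j)$. For $K=L_z$ we get $r_{j+z}>H(j+z)\ge h_z(j)$ for all $j\geq 1$. Thus $R$ becomes $h_z$-sparse when its first $z$ elements are removed, and so $R\in\Neg_K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, (c)$\Leftrightarrow$(d)]
Given $w$, choose $h(j)$ so that $w(x)\le2^{-j}$ for $x>h(j)$. Then every $h$-sparse set has finite weight.

Conversely, let $h$ be given. We may assume that it is strictly increasing. Put $w(x)=1/\min\{j: x\le h(j)\}$, which is nonincreasing and tends to $0$. If $R=\{r_1<r_2<\cdots\}$ is infinite and has finite weight, then $j\,w(r_j)\to0$ by monotonicity. So for large $j$ we have $w(r_j)<1/j$, which means $r_j>h(j)$. Removing finitely many initial elements therefore makes $R$ $h$-sparse. Finite sets are always tolerated.
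\end{proof}

\section{No stronger guarantee is possible}\label{sec:lower}

The implication (a)$\Rightarrow$(b) of Theorem~\ref{thm:main} is immediate, so it remains to prove (b)$\Rightarrow$(c). We first show that validity lets the adversary force a cluster of misses of any announced size. We then show that every notion violating (c) is defeated by a sequence of such clusters.

\subsection{Forcing a cluster of misses}

A \emph{history} is a finite sequence $\rho$ of distinct strings, and $\set(\rho)$ is its range. It is a history \emph{in $J$} if $\set(\rho)\subseteq J$. In this subsection we fix a collection $\coll$ and a randomized generator that is almost surely valid on every full enumeration of every language in $\coll$.

\begin{lem}[Locking]\label{lem:lock}
Let $\rho$ be a history in $J\in\coll$, and let $\eps>0$. Then $\rho$ has an extension $\rho'$ in $J$ with the following property. For every extension $\tau$ of $\rho'$ in $J$, the probability that a string outside $J$ is output during steps $|\rho'|+1,\dots,|\tau|$ is at most $\eps$.
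\end{lem}

\begin{proof}
Suppose not. Starting from $\rho$, alternately pass to an extension that violates the bound, and append the least string of $J$ not yet enumerated. This yields a full enumeration of $J$ with infinitely many disjoint time intervals, each containing an invalid output with probability greater than $\eps$. With probability at least $\eps$, infinitely many of these events occur. Outputs at different steps are distinct, so this contradicts validity.
\end{proof}

Let $A_1,\dots,A_m$ be disjoint subsets of $K$ whose union omits infinitely many strings of $K$. The \emph{layered languages} of $(A_1,\dots,A_m)$ are the countably many sets
\[
\bigl(K\setminus(A_j\cup\dots\cup A_m)\bigr)\cup E,\qquad 1\le j\le m,\quad E\subseteq K\text{ finite}.
\]

\begin{lem}\label{lem:cluster}
Suppose that $\coll$ contains the layered languages of $(A_1,\dots,A_m)$. For every history $\rho$ in $K$ and every $\eps>0$, there are an extension $\rho'$ of $\rho$ in $K$ and an integer $N\ge\max\set(\rho')$ with the following property. If $y_j\in A_j$ and $y_j>N$ for all $j$, and the enumeration begins with $\rho'y_1\cdots y_m$, then with probability at least $1-\eps$ none of the $y_j$ is ever output.
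\end{lem}

\begin{proof}
Put $\eta=\eps/(m+1)$ and $\rho_{m+1}=\rho$. For $j=m,m-1,\dots,1$ in turn, let
\[
J_j=\bigl(K\setminus(A_j\cup\dots\cup A_m)\bigr)\cup\set(\rho_{j+1}),
\]
and let $\rho_j$ be the extension of $\rho_{j+1}$ in $J_j$ given by Lemma~\ref{lem:lock} with parameter $\eta$. Since $\rho_{j+1}$ is a history in $J_{j+1}$ for $j<m$, we have $J_1\subseteq J_2\subseteq\dots\subseteq J_m$. Set $\rho'=\rho_1$.

The history $\rho'$ extends to a full enumeration of $J_1$. Hence, almost surely, only finitely many strings outside $J_1$ are output during $\rho'$. Choose $N\ge\max\set(\rho')$ so that, with probability at least $1-\eta$, they are all at most $N$.

Now take $y_1,\dots,y_m$ as in the statement. Each $y_j$ lies outside $J_j$, and hence outside $J_1$. So the probability that some $y_j$ is output during $\rho'$ is at most $\eta$. Next, $\rho'y_1\cdots y_{j-1}$ is an extension of $\rho_j$ in $J_j$. By locking, the probability that $y_j$ is output after $\rho'$ and before it is enumerated is at most $\eta$. Once enumerated, it cannot be output. The union bound completes the proof.
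\end{proof}

\subsection{The cluster game}

Fix a language $K$. In round $k=1,2,\dots$ of the \emph{cluster game}:
\begin{enumerate}[nosep]
\item Attacker announces a size $m_k\ge1$;
\item Defender names a threshold $t_k\in\N$;
\item Attacker picks a set $F_k\subseteq K$ of $m_k$ strings, all larger than $t_k$ and than all strings picked earlier.
\end{enumerate}
Defender wins if $\bigcup_kF_k\in\Neg_K$.

The moves can be coded by integers, and $\bigcup_kF_k$ depends continuously on the play. So the set of plays won by Defender is Borel. Martin's theorem \cite{martin} states that in every such game of perfect information with a Borel winning set, one of the two players has a winning strategy.

Defender may adapt each threshold to the whole past. The next lemma shows that a win for Defender nevertheless implies the static condition (c).

\begin{lem}\label{lem:defender}
If Defender has a winning strategy, then for some $h$ all $h$-sparse subsets of $K$ belong to $\Neg_K$.
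\end{lem}

\begin{proof}
For each $a$, only finitely many positions consistent with the strategy have the size just announced, and all strings picked so far, at most $a$. Hence there is a nondecreasing $g:\N\to\N$ with $g(a)>a$ such that Defender's threshold in each of these positions is at most $g(a)$. Write $g^j$ for the $j$-fold iterate of $g$, and put $h(j)=g^j(j)$.

Let $R=\{r_1<r_2<\cdots\}\subseteq K$ be infinite and $h$-sparse. Cut $R$ between $r_j$ and $r_{j+1}$ whenever $r_{j+1}>g(r_j)$. If there is no cut among $r_p,\dots,r_q$, then
\[
g^{q-p}(r_p)\ge r_q>g^q(q)=g^{q-p}\bigl(g^p(q)\bigr).
\]
Since $g$ is nondecreasing, this gives $r_p>g^p(q)\ge g(q)$. In particular $q<r_p$, so every piece is finite.

Consider a piece $\{r_p,\dots,r_q\}$. Its size is at most $q$, and all earlier pieces lie in $[1,r_{p-1}]$, where $r_0=0$. Moreover $r_p>g(\max\{q,r_{p-1}\})$, by the inequality above and the cut before $r_p$. Therefore Attacker can legally play the pieces in order against Defender's strategy. The strategy is winning, so $R\in\Neg_K$.
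\end{proof}

\begin{prop}\label{prop:attacker}
If Attacker has a winning strategy, then there is a countable collection $\coll\ni K$ with the following property. For every randomized generator that is almost surely valid on the full enumerations of languages in $\coll$, there is a full enumeration of $K$ on which it is almost surely not broad.
\end{prop}

\begin{proof}
Consider a position $\pi$ at the start of a round, consistent with the strategy, and let $m$ be the size that Attacker announces there. By letting Defender name larger and larger thresholds, we obtain replies $F(\pi,1),F(\pi,2),\dots$ of Attacker, each lying above the preceding one with a string of $K$ strictly between them. Let $A_j(\pi)$ consist of the $j$-th smallest elements of these sets. Then $A_1(\pi),\dots,A_m(\pi)$ are disjoint, and their union omits infinitely many strings of $K$.

Let $\coll$ consist of $K$ and the layered languages of $(A_1(\pi),\dots,A_m(\pi))$ for all $\pi$. There are countably many positions, so $\coll$ is countable.

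Given a generator, we construct an enumeration together with a play of the game. At stage $k$ we have a history $\rho$ and a position $\pi$. Apply Lemma~\ref{lem:cluster} with $\eps=2^{-k}$ to obtain $\rho'$ and $N$, and choose $i$ with $\min F(\pi,i)>N$. Extend $\rho'$ by the strings of $F_k:=F(\pi,i)$ in increasing order, and then by the least string of $K$ not yet enumerated. Extend $\pi$ by the round in which Attacker replies $F_k$.

The result is a full enumeration of $K$ that does not depend on the generator's random choices. By the Borel--Cantelli lemma, almost surely all but finitely many of the sets $F_k$ are entirely missed. Attacker wins the play, so $\bigcup_kF_k\notin\Neg_K$. Definition~\ref{def:notion}(i) now gives $K\setminus O\notin\Neg_K$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, (b)$\Rightarrow$(c)]
If (c) fails at $K$, then Defender has no winning strategy, by Lemma~\ref{lem:defender}. By determinacy Attacker has one, and Proposition~\ref{prop:attacker} shows that (b) fails.
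\end{proof}

The classification does not depend on the data being adversarial. The following reduction uses rapidly decaying probabilities, as in Angluin's work on stochastic examples \cite{angluin88}.

\begin{cor}\label{cor:iid}
Theorem~\ref{thm:main} remains true if, in (b), full enumerations are replaced by independent samples from an arbitrary distribution whose support is the target.
\end{cor}

\begin{proof}
Such a sample almost surely lists the target, with repetitions that the generator of Section~\ref{sec:cells} can ignore. This gives one direction.

For the other, let $G$ be a generator as in the modified condition (b). Draw independent indices $I_1,I_2,\dots$ with $\Pr[I_s=n]$ proportional to $2^{-n^2}$. Given a full enumeration $(x_n)$, a new generator $G'$ runs $G$ on $x_{I_1},x_{I_2},\dots$. It carries out the $s$-th step of $G$ at its own step $\max\{I_1,\dots,I_s\}$, and copies those outputs that are still fresh.

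An output $x_n$ of $G$ is lost only if an index larger than $n$ is drawn before $n$. This has probability $O(4^{-n})$, so almost surely the output sets of $G$ and $G'$ differ in finitely many strings. The input to $G$ is an independent sample with support the target. Thus $G'$ satisfies the original condition (b).
\end{proof}

\section{Optimal Density with One String per Step}\label{sec:speed}

\subsection{Warm-up: half of every interval}

We begin with a uniform strengthening of the $\alpha/2$ theorem. For a finite interval $I$ of ranks and a set $A$ of strings, write $|A|_I=|\{n\in I:\kappa_n\in A\}|$.

\begin{prop}\label{prop:pairing}
Let $f:\N\to\{0,1,2,\dots\}$ be nondecreasing and unbounded. Every countable collection has a valid deterministic speed-one generator with the following property. For each target $K$ there is a constant $c_K$ such that, on every enumeration and for every interval $I$ of ranks,
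\[
|C|_I-2|O|_I\le f(\max I)+c_K.
\]
\end{prop}

\begin{proof}
For $k\ge1$, choose $n_k$ so large that $f(|L_i\cap[1,n_k)|)\ge2^{k+2}$ for all $i\le k$. In each cell, pair the first string with the second, the third with the fourth, and so on. On seeing $x_t$, output its partner if it has a fresh one. Otherwise output the fallback string. This generator is valid by Lemma~\ref{lem:valid}.

Every pair that meets $C$ also meets $O$. Indeed, when the first string of the pair is enumerated, its partner either has been output already or is output then. So a pair whose two ranks lie in $I$ contributes at most $0$ to $|C|_I-2|O|_I$.

Let $K=L_z$ and $c_K=n_z$. The blocks before block $z$ contribute at most $c_K$. Suppose that the last string with rank in $I$ lies in block $k\ge z$. Each cell in blocks $z,\dots,k$ is contained in $K$ or disjoint from it. In the first case, its strings with ranks in $I$ are consecutive within the cell, so they consist of whole pairs and at most two further strings. These blocks therefore contribute at most $2\cdot2^{k+1}$. Finally, $\max I>|K\cap[1,n_k)|$ gives $2^{k+2}\le f(\max I)$.
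\end{proof}

\subsection{The optimal constant for unimodal weights}

\begin{proof}[Proof of Theorem~\ref{thm:density}, part 1]
By the definition of $\theta_r$, we can choose increasing integers $N_m\ge m^2$ such that
\[
\mu([p-m,p+m])\le\theta_r+1/m\qquad\text{whenever } 2p\ge N_m,\ r\le m,\ \mu\in\M_r.
\]
Let $f(n)$ be the largest $m$ with $N_m\le n$, or $0$ if there is none. Then $f(n)\le\sqrt n$. We use the generator of Proposition~\ref{prop:pairing} for this $f$.

Let $\mu\in\M_r$, and let $p$ be a point where $\mu$ is largest. For $0<s<\mu(p)$, the set $I_s=\{n:\mu(n)>s\}$ is a finite interval containing $p$. We have
\[
\mu_K(A)=\int_0^{\mu(p)}|A|_{I_s}\,ds,\qquad \int_0^{\mu(p)}|I_s|\,ds=1.
\]
Since $\max I_s\le2\max\{p,|I_s|\}$, we have $f(\max I_s)\le f(2p)+\sqrt{2|I_s|}$. Put $W=[p-f(2p),p+f(2p)]$. Proposition~\ref{prop:pairing} and the trivial bound $|C|_{I_s}\le|I_s|$ give
\[
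|C|_{I_s}-2|O|_{I_s}\le\min\{|I_s|,f(2p)\}+\sqrt{2|I_s|}+c_K
\le|I_s\cap W|+\sqrt{2|I_s|}+c_K.
\]
Integrating, and using the Cauchy--Schwarz inequality together with $\mu(p)\le\delta_r$, we obtain
\begin{equation}\label{eq:layer}
\mu_K(C)-2\mu_K(O)\le\mu(W)+\sqrt{2\delta_r}+c_K\delta_r.
\end{equation}

Fix $\eps>0$, and choose $r_0$ with $\theta_{r_0}\le\theta+\eps$. Choose $p_0$ with $f(2p_0)\ge\max\{r_0,1/\eps\}$. Let $r\ge r_0$. If $p\ge p_0$, then $\mu(W)\le\theta+2\eps$ by the choice of $f$. If $p<p_0$, then $\mu(W)\le(2f(2p_0)+1)\delta_r$. So for large $r$, the right side of \eqref{eq:layer} is at most $\theta+3\eps$ for all $\mu\in\M_r$. Hence $2d_\M(O,K)\ge d_\M(C,K)-\theta-3\eps$, and $\eps$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}, part 2]
We show that, given a history, an index $r$ and a small $\eps>0$, the adversary can extend the history so that some $\mu\in\M_r$ satisfies
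\begin{equation}\label{eq:stage}
\mu(O)\le(1-\theta)/2+3\eps
\end{equation}
whatever happens later. Doing this for $r=1,2,\dots$ with $\eps\to0$, and enumerating the least missing string between stages, proves the theorem.

\emph{The greedy finish.} Fix $\mu$. Let $Q$ be the set of outputs so far, and let $F$ be a set of strings already enumerated and not in $Q$. Let the adversary repeatedly enumerate a fresh string of largest $\mu$-weight. Each output weighs no more than the string just enumerated. After finitely many steps, the fresh strings have total weight less than $\eps$. Consequently
\begin{equation}\label{eq:greedy}
\mu(O)\le\mu(Q)+\tfrac12\bigl(1-\mu(Q)-\mu(F)\bigr)+\eps=\tfrac12\bigl(1+\mu(Q)-\mu(F)\bigr)+\eps.
\end{equation}
If $\theta=0$, take $F=\emptyset$ and $\mu\in\M_{r'}$, where $r'\ge r$ is so large that $\delta_{r'}|Q|\le\eps$. This gives \eqref{eq:stage}.

\emph{The case $\theta>0$.} Assume $\eps<\theta$, and note that $\theta_r\ge\theta$. There are an integer $m$, measures $\mu_i\in\M_r$ and intervals $F_i=[u_i,u_i+m)$ with $u_i\to\infty$ and $\mu_i(F_i)>\theta_r-\eps$. Passing to a subsequence, we may assume that all $u_i$ are congruent to one integer $u$ modulo $m+1$. For $1\le j\le m$, let $A_j$ be the residue class of $u+j-1$ modulo $m+1$. The layered languages of $(A_1,\dots,A_m)$ are ultimately periodic. Lemma~\ref{lem:cluster}, applied to our deterministic generator, gives an extension $\rho'$ after which any $F_i$ with $i$ large can be enumerated and is entirely missed. At the end of $\rho'F_i$, the set $Q_i$ of outputs has at most $|\rho'|+m$ elements.

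It remains to show that $Q_i$ has little weight. Some point of $F_i$ has weight at least $\gamma=(\theta_r-\eps)/m$. By unimodality, so does every point between it and a maximum point $p_i$ of $\mu_i$. Thus $p_i$ is within $1/\gamma$ of $F_i$, and $p_i\to\infty$. Put $m'=|\rho'|+2m$. By unimodality again, no set of $m'$ points weighs more than $[p_i-m',p_i+m']$. For large $i$, therefore,
\[
\mu_i(F_i)+\mu_i(Q_i)\le\mu_i([p_i-m',p_i+m'])\le\theta_r+\eps,
\]
so $\mu_i(Q_i)\le2\eps$. Now \eqref{eq:greedy}, with $\mu=\mu_i$ and $F=F_i$, gives \eqref{eq:stage}.
\end{proof}

\begin{cor}\label{cor:windows}
Let $\mathcal W$ be a family of finite intervals of ranks with unbounded lengths, and measure breadth by $\lim_{r\to\infty}\inf\{|O|_I/|I| : I\in\mathcal W,\ |I|\ge r\}$. The optimal deterministic speed-one guarantee over all countable collections, under full enumeration, is $0$ if infinitely many lengths each occur infinitely often in $\mathcal W$. Otherwise it is $1/2$.
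\end{cor}

\begin{proof}
Let $\M_r$ consist of the uniform measures on the windows of length at least $r$. In the first case $\theta_r=1$ for every $r$. In the second case, take $r$ larger than every length that occurs infinitely often. A measure in $\M_r$ with $\mu([n,n+m))\ge\eps$ comes from a window of length at most $m/\eps$. There are finitely many such windows, and none of them meets $[n,n+m)$ when $n$ is large. So $\theta_r=0$.
\end{proof}

The $f$-window densities of \cite{kw-banach} test the windows $[m,m+k-1]$ with $m\le f(k)$. The universal guarantee $1/2$ is stated there for bounded $f$, and unbounded $f$ is described as the regime in which zero can be forced. Corollary~\ref{cor:windows} shows that, for windows of ranks and a generator that may depend on $f$, the guarantee $1/2$ holds for every finite-valued $f$, however fast it grows.

\begin{example}\label{ex:mixed}
Fix $\lambda\in[0,1]$. Let $\M_r$ consist of the measures $\lambda\,\mathrm{Unif}(I)+(1-\lambda)\,\mathrm{Unif}([1,\max I])$, where $I$ ranges over the intervals of length at least $r$. These measures are unimodal, and $\theta=\lambda$. The optimal guarantee is $(1-\lambda)/2$.
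\end{example}

\subsection{Arbitrary tests: reduction to a known language}

Fix a test sequence and a constant $c$. In the \emph{race} on a finite set $A$, the adversary and the generator alternately claim unclaimed strings of $A$, with the adversary going first, until none is left. If the generator ends with the set $Q$, its \emph{loss} is
\[
\sup_j\,\max\{0,\ c\,\mu_j(A)-\mu_j(Q)\}.
\]
Let $\ell(A)$ be the loss under optimal play. We show that both conditions of Theorem~\ref{thm:transfer} are equivalent to
\begin{equation}\label{eq:race}
\lim_{n\to\infty}\ \sup\{\ell(A): A\subseteq[n,\infty)\text{ finite}\}=0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Clearly (b) implies (a).

\emph{(a) implies \eqref{eq:race}.} Otherwise there is an $\eps>0$ such that sets $A$ with $\ell(A)>\eps$ occur arbitrarily far out. For each such $A$, fix an optimal adversary strategy and a finite set $T(A)$ of tests containing, for each outcome of that strategy, a test on which the loss exceeds $\eps$. We may assume that every test in $T(A)$ gives $A$ weight more than $\eps$.

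Choose such sets $A_1,A_2,\dots$ one after another. Given $A_1,\dots,A_{i-1}$, consider the tests that belong to an earlier $T(A_l)$ or give $A_1\cup\dots\cup A_{i-1}$ weight at least $\eps/4$. There are finitely many. Choose $n$ beyond the earlier sets so that each of these tests gives $[n,\infty)$ weight less than $\eps/4$, and take $A_i\subseteq[n,\infty)$. With $L=\bigcup_iA_i$, every test in $T(A_i)$ then gives $L\setminus A_i$ weight less than $\eps/2$.

Against a generator for $L$, the adversary repeats the following. It picks a set $A_i$ all of whose strings are fresh, and follows its strategy for the race on $A_i$. Whenever the generator does not output an unclaimed string of $A_i$, the adversary credits it with an arbitrary unclaimed one, if any remains. When the race ends, the adversary enumerates the least string of $L$ not yet enumerated.

The set $O\cap A_i$ is contained in the generator's share of the race. So some $\mu_j\in T(A_i)$ has $\mu_j(O\cap L)<c\,\mu_j(L)-\eps/2$. A single test can belong to only finitely many of the sets $T(A_i)$, so this happens for infinitely many $j$. The enumeration is full, which contradicts (a).

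\emph{\eqref{eq:race} implies (b).} Choose the blocks so that $\ell(A)\le4^{-k}$ for all finite $A\subseteq[n_k,\infty)$ and $k\ge1$. Taking $A=\{x\}$ shows that $c\,\mu_j(x)\le4^{-k}$ for all $j$ and all $x\ge n_k$.

When a cell $P$ is opened by a string $x$, the generator starts an imaginary race on $P\setminus\{x\}$. Each later enumerated string that is unclaimed in this race counts as a move of the adversary. The generator answers with its optimal reply in the race, and outputs that reply if it is fresh. A reply has never been enumerated, so if it is not fresh it has been output already. In any step where this rule produces no output, the generator outputs the least fresh string in an opened cell, or the fallback string if there is none. It is valid by Lemma~\ref{lem:valid}.

The last rule applies at each of the infinitely many steps that open a cell. Hence every string of an opened cell that is never enumerated is eventually output. So $O$ contains the generator's claims in the race on $P\setminus\{x\}$, as well as all strings that stay unclaimed forever. It therefore contains the generator's share in some completed race in which the generator plays optimally. For an opened cell $P$ in block $k\ge1$, and for every $j$, this gives
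\[
\mu_j(O\cap P)\ge c\,\mu_j(P\setminus\{x\})-4^{-k}\ge c\,\mu_j(P)-2\cdot4^{-k}.
\]
Let $K=L_z$ and $k_0\ge z$. The opened cells in blocks $k\ge k_0$ lie in $K$ and cover $C\cap[n_{k_0},\infty)$. Summing over them, we get
\[
\mu_j(O\cap K)\ge c\,\mu_j(C)-\mu_j([1,n_{k_0}))-\sum_{k\ge k_0}2\cdot2^{-k}.
\]
Now let $j\to\infty$, and then $k_0\to\infty$.
\end{proof}

\section{Identification with Partial Enumeration: Scattered Continuity}\label{sec:ident}

\subsection{The $T_D$ condition is not sufficient}

In the form in which the proof in \cite{kw-partial} uses it, the $T_D$ condition reads as follows.
\begin{quote}
(T) For every infinite set $C$ contained in a language of $\coll$, there is a finite $F\subseteq C$ such that every $L\in\coll$ with $F\subseteq L$ and $|L\cap C|=\infty$ contains $C$.
\end{quote}
Applied to the infinite traces $L\cap C$, condition (T) gives the $T_D$ property at every point for the specialization order specified there, namely inclusion of traces. (If one instead takes literally the basis in \cite{kw-partial}, in which each language not containing $C$ is an open point, then the Kolmogorov quotient is always $T_D$. The following example refutes the statement under either reading.)

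\begin{prop}\label{prop:counter}
For $u\in\{a,b\}^*$, let $P_u$ be the set of finite prefixes of the infinite word $uaaa\cdots$. The collection of regular languages consisting of $\{a,b\}^*$ and all the $P_u$ satisfies (T), but it is not identifiable from partial enumeration.
\end{prop}

\begin{proof}
Let $C\subseteq\{a,b\}^*$ be infinite. If $C$ has two strings neither of which is a prefix of the other, let $F$ consist of them. Then $\{a,b\}^*$ is the only language containing $F$. Otherwise $C$ consists of prefixes of a single infinite word. If $P_u\cap C$ is infinite, that word is $uaaa\cdots$, and so $C\subseteq P_u$. Thus (T) holds with $F=\emptyset$.

Suppose that a learner identifies the collection. Start with $u$ empty, and enumerate the prefixes of $uaaa\cdots$ in order of length. Since $P_u$ is a possible target, at some step we have just enumerated a string $ua^n$ and the learner outputs $M_t\subseteq P_u$. Enumerate $ua^nb$ next, which is outside $M_t$. Replace $u$ by $ua^nb$ and repeat. This produces an enumeration for the target $\{a,b\}^*$ on which $C\not\subseteq M_t$ infinitely often.
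\end{proof}

The sufficiency proof in \cite{kw-partial} infers that a language meeting $C$ in a finite set is never included in the learner's intersection, because that intersection is kept infinite. However, the intersection can be infinite outside $C$, as happens for the languages $P_u$ above. The generation and density theorems of that paper are unaffected.

\subsection{The characterization}

Let $Z\subseteq[K]^\infty$. Say that $C\in Z$ is \emph{settled in $Z$} if, for every $L\in\coll$ containing $C$, there is a finite $F\subseteq C$ such that all members of $Z\cap U_F$ are subsets of $L$. The condition $D\not\subseteq L$ is open in $D$. So $C$ is settled in $Z$ exactly when the restriction of $\Phi$ to $Z$ is continuous at $C$. We must show that $\coll$ is identifiable if and only if, for each $K\in\coll$, every nonempty $Z\subseteq[K]^\infty$ has a settled point.

\begin{proof}[Proof of Theorem~\ref{thm:ident}, necessity]
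Suppose that a nonempty $Z\subseteq[K]^\infty$ has no settled point, and that a learner identifies $\coll$. We maintain a history $\rho$, initially empty, and a set $D\in Z$ containing $\set(\rho)$.

Since $D$ is not settled, there is a language $L\supseteq D$ in $\coll$ such that every finite subset of $D$ lies in a member of $Z$ that is not contained in $L$. Extend $\rho$ along an enumeration of $D$ until the learner outputs $M_t\subseteq L$. This must happen, because $L$ is a possible target. Choose $D'\in Z$ containing the strings enumerated so far, with $D'\not\subseteq L$. Enumerate a string of $D'\setminus L$, replace $D$ by $D'$, and repeat.

We obtain an enumeration for $K$ with $x_{t+1}\notin M_t$ infinitely often, a contradiction.
\end{proof}

For sufficiency, we first pass from one settled point to an open set of them. This is an instance of a general fact about scatteredly continuous maps \cite{bb}, and we include the short proof.

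\begin{lem}\label{lem:open}
Suppose that every nonempty subset of $[K]^\infty$ has a settled point. Then for every nonempty $Z\subseteq[K]^\infty$ there is a finite $F$ such that $Z\cap U_F$ is nonempty and all its members are settled in $Z$.
\end{lem}

\begin{proof}
Otherwise the set $Y$ of points of $Z$ that are not settled in $Z$ is dense in $Z$. Let $C\in Y$, and let $L\supseteq C$ witness that $C$ is not settled in $Z$. For each finite $F\subseteq C$, some member of $Z$ contains $F$ and a string $x\notin L$. By density, some member of $Y$ contains $F\cup\{x\}$. So $C$ is not settled in $Y$ either. Thus the nonempty set $Y$ has no settled point, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ident}, sufficiency]
Fix $K\in\coll$, and define sets $Z_\xi$ by transfinite recursion, starting with $Z_0=[K]^\infty$. If $Z_\xi$ is nonempty, take a finite set $F_\xi$ from Lemma~\ref{lem:open} and put $Z_{\xi+1}=Z_\xi\setminus U_{F_\xi}$. At limit ordinals take intersections. The sets $F_\xi$ are distinct, so we reach the empty set at a countable stage.

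For $S\subseteq K$, let $\xi(S)$ be the least $\xi$ with $F_\xi\subseteq S$, if there is one. For infinite $C\subseteq K$, the ordinal $\xi(C)$ exists, and $C$ is a settled point of $Z_{\xi(C)}$. Along an enumeration of $C$, we have $\xi(S_t)=\xi(C)$ as soon as $F_{\xi(C)}\subseteq S_t$.

Say that $K$ \emph{approves} a language $L$ at step $t$ if either $S_t\not\subseteq K$, or $\xi(S_t)$ exists and every member of $Z_{\xi(S_t)}$ containing $S_t$ is a subset of $L$. Along an enumeration of any infinite set $C$, approval has two properties.
\begin{enumerate}[label=(\Alph*)]
\item Each $L\in\coll$ containing $C$ is approved by $K$ at all large steps. If $C\not\subseteq K$, this is because eventually $S_t\not\subseteq K$. If $C\subseteq K$, it is because $C$ is settled in $Z_{\xi(C)}$.
\item If $C\subseteq K$, then from some step on every language approved by $K$ contains $C$. Indeed, once $\xi(S_t)=\xi(C)$, the set $C$ is itself a member of $Z_{\xi(S_t)}$ containing $S_t$.
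\end{enumerate}

Carry out this construction for every $K\in\coll$. At step $t$, \emph{accept} $L_i$ if $i\le t$, $S_t\subseteq L_i$, and all of $L_1,\dots,L_i$ approve $L_i$. Let $M_t$ be the intersection of the accepted languages, or $L_1$ if there are none.

Let the target be $L_z$. By (A), applied to each of $L_1,\dots,L_z$, the target is accepted at all large steps. So eventually $M_t\subseteq L_z$. An accepted language with index $i\ge z$ is approved by $L_z$, so by (B), from some step on all such languages contain $C$. For large $t$, each of the finitely many $L_i$ with $i<z$ that contains $S_t$ also contains $C$. Hence $C\subseteq M_t\subseteq L_z$ for all large $t$.
\end{proof}

\begin{example}
In Proposition~\ref{prop:counter}, the family $Z=\{P_u: u\in\{a,b\}^*\}$ has no settled point. Every finite subset of $P_u$ lies in $P_{ua^nb}$ for large $n$, and $P_{ua^nb}\not\subseteq P_u$. This is an obstruction that condition (T) does not detect.
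\end{example}

\begin{example}
Let $L_i$ be the set of positive multiples of $i$, an example from \cite{kw-partial}. Given a nonempty $Z$, choose $C\in Z$ with the smallest greatest common divisor, and a finite $F\subseteq C$ with the same greatest common divisor. Every member of $Z\cap U_F$ has that greatest common divisor too, so $C$ is settled. The collection is therefore identifiable.
\end{example}

\section{Conclusion}

When the generator may output finitely many strings per step, validity costs a sparse set of misses. That set can be made as sparse as we like, and no further Borel guarantee holds for all countable collections. This places the known results on asymptotic and Banach density on the two sides of one boundary. With one string per step, the additional cost is the race against the adversary. We computed the total cost for all unimodal densities, and reduced it to a finite game for all test sequences. We also determined when a learner can eventually cover all the data with a valid hypothesis.

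Two questions remain open. At speed one we have a necessary condition for every Borel notion, but exact answers only for the two classes above. A full classification would have to account for the positional games that arise even when the language is known. Also, our results on breadth concern the worst countable collection. It would be interesting to find, for an arbitrary notion, a structural description of the individual collections on which it is achievable, as \cite{kw-local} does for Banach density.

\end{document}
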